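\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[On the effective Matsusaka theorem]
{On the effective Matsusaka theorem\\ ---Sharpness and Log Canonical Pairs---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14E30, 14J28.}
\keywords{Matsusaka's big theorem, very ampleness, log canonical centers}

\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We determine the order of growth in Matsusaka's big theorem for surfaces.
The least very ample multiple of an ample divisor $L$ can grow quadratically
in $K_X\cdot L$, even when $L^2$ is fixed. We also extend Siu's effective
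bound for $mL-B$ to log canonical pairs of any dimension, and make its
dependence on the nef divisor $B$ linear.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$ and $L$
an ample divisor on $X$. We put
$$
\beta=(K_X+(n+2)L)\cdot L^{n-1}.
$$
Then $\beta\geq L^n$. By Matsusaka \cite{matsusaka} and Koll\'ar--Matsusaka
\cite{km}, the divisor $mL$ is very ample once $m$ exceeds a number depending
only on $n$, $L^n$, and $\beta$. Effective versions were obtained by Siu
\cite{siu1} and Demailly \cite{demailly}, and by Fern\'andez del Busto
\cite{fdb} for surfaces. The best bound known to us is that of \cite{siu2}.
Up to the value of the constant, it reads as follows.

\begin{thm}[Siu]\label{siu}
There is a constant $C_n$ such that, for every nef divisor $B$ on $X$, the
divisor $mL-B$ is very ample for
$$
m\geq C_n\left(\frac{(\beta+B\cdot L^{n-1})^2}{L^n}\right)^{2^{n-2}}.
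$$
\end{thm}

It is a basic problem to find the true order of growth. For surfaces and
$B=0$, an example of Xiao reported in \cite{fdb} shows that the order
$\beta^2/L^2$ is attained. This alone does not rule out a bound which is linear
in $\beta$, because $L^2$ may be comparable to $\beta$ (see Example
\ref{ruled}). As far as we know, it has been open whether quadratic growth
occurs for fixed $L^2$, and what the correct dependence on $B$ is.
Our first theorem answers both questions.

\begin{thm}[Optimal Order for Surfaces]\label{surface}
Let $n=2$.
\begin{itemize}
\item[(1)] For every nef divisor $B$, the divisor $mL-B$ is very ample for
$$
m\geq 576\,\frac{\beta(4\beta+B\cdot L)}{L^2}.
$$
\item[(2)] There are smooth polarized surfaces $(X,L)$ with $L^2=1440$ and
arbitrarily large $\beta$, each carrying a nef divisor $F$ with $F\cdot L>0$,
with the following property. If $B=jF$ for an integer $j\geq 0$ and $mL-B$ is
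very ample, then
$$
m\geq 10^{-10}\beta(\beta+B\cdot L).
$$
\end{itemize}
\end{thm}

The first part is a special case of the next theorem.

\begin{thm}[Effective Very Ampleness]\label{main}
Let $(X,\Delta)$ be a projective lc pair of dimension $n\geq 2$ and $r$ a
positive integer such that $r(K_X+\Delta)$ is Cartier. Let $L$ be an ample
Cartier divisor and $B$ a nef Cartier divisor on $X$. We put
$\beta=(K_X+\Delta+(n+2)L)\cdot L^{n-1}$. Then $mL-B$ is very ample for every
integer
$$
m\geq \left(n+2+\frac{B\cdot L^{n-1}}{\beta}\right)
\left(\frac{9n^6r^2\beta^2}{L^n}\right)^{2^{n-2}}.
$$
\end{thm}

The bound in Theorem \ref{siu} has degree $2^{n-1}$ in $B\cdot L^{n-1}$.
Ours has degree one, which is optimal in every dimension, as we see by taking
$B$ to be a multiple of $L$. For smooth $X$ and $B=0$, the exponent $2^{n-2}$
is Siu's. We do not improve it, and we do not decide whether it is optimal
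for $n\geq 3$.

Let us explain the proofs. As in the work of Siu and Demailly, we apply the
numerical criterion for bigness along a decreasing chain of subvarieties.
Our chain consists of lc centers containing a fixed curve. We pass to the next
center by subadjunction (\cite{kawamata}, \cite{fh}), and bound its degree by
a variant of the non-lc ideal sheaf of \cite{fujino-nlc}. No section has to be
lifted back to $X$. So we can work with a small rational multiple of $B$, and
this gives the linear dependence.

The examples use two known devices: extracting roots of divisors on finite
covers (cf.~\cite{bg}), and a double cover as in Koll\'ar's example
\cite[Example 1.5.7]{lazarsfeld}. The new point is a cancellation. We take
roots of four consecutive orders of four elliptic pencils on a K3 surface.
Their third difference turns out to be ample and of constant volume.

Section \ref{sec2} contains the proof of Theorem \ref{main}.
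In Section \ref{sec3}, we construct the examples. Section \ref{sec4} is an
appendix stating the results on lc pairs that we quote.

\subsection{Notation and Conventions}
All varieties are irreducible and defined over $\mathbb C$.
A {\em curve} is a closed subvariety of dimension one.

\begin{notation}
(i) A {\em pair} $(Y,\Theta)$ consists of a normal variety $Y$ and an effective
$\mathbb R$-divisor $\Theta$ such that $K_Y+\Theta$ is $\mathbb R$-Cartier.
The closed set where it is not log canonical (lc) is written
$\Nlc(Y,\Theta)$.

(ii) An {\em lc center} of $(Y,\Theta)$ is the center of a divisor of
discrepancy $-1$, provided that this center is not contained in
$\Nlc(Y,\Theta)$. It is always a proper subvariety.

(iii) For an $\mathbb R$-divisor $D$, we write $\lfloor D\rfloor$ for its
round-down, $\{D\}$ for its fractional part, and $D^{=1}$ for the sum of its
components of coefficient one.
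\end{notation}

\section{Effective Very Ampleness}\label{sec2}

\subsection{Degrees of lc Centers}

Let $(Y,\Theta)$ be a projective pair and $f\colon Z\to Y$ a log resolution.
We write $K_Z+\Theta_Z=f^*(K_Y+\Theta)$. For a reduced divisor
$T\leq \Theta_Z^{=1}$, we put
$$
J_T=f_*\mathcal O_Z(-\lfloor \Theta_Z\rfloor+\Theta_Z^{=1}-T).
$$
Since $\Theta$ is effective, $J_T$ is an ideal sheaf, and its zero set is
$\Nlc(Y,\Theta)\cup f(T)$. The ideal $J_0$ is Fujino's non-lc ideal sheaf.
These ideals and the next lemma are taken from \cite{fujino-nlc} and
\cite{fujino-fund}.

\begin{lem}\label{vanishing}
Let $N$ be a Cartier divisor such that $N-(K_Y+\Theta)$ is ample. Then
$H^i(Y,J_T\otimes \mathcal O_Y(N))=0$ for $i>0$.
\end{lem}

\begin{proof}
The divisor $\{\Theta_Z\}+\Theta_Z^{=1}-T$ has coefficients in $[0,1]$, and
\begin{align*}
&(f^*N-\lfloor \Theta_Z\rfloor+\Theta_Z^{=1}-T)
-(K_Z+\{\Theta_Z\}+\Theta_Z^{=1}-T)\\
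&=f^*(N-(K_Y+\Theta)).
\end{align*}
So Theorem \ref{ap-van} applies.
\end{proof}

\begin{lem}\label{degree}
Let $(Y,\Theta)$ be a projective pair of dimension $p$ and $V$ an lc center of
dimension $q$. Let $N$ be as in {\em Lemma \ref{vanishing}}, let $H$ be a
globally generated ample Cartier divisor, and put $M=N+pH$. Then
$$
N_1\cdots N_q\cdot V\leq N_1\cdots N_q\cdot M^{p-q}
$$
for all nef $\mathbb Q$-Cartier divisors $N_1,\ldots,N_q$, provided that $M$
is nef.
\end{lem}

\begin{proof}
We choose $f$ so that a component $T$ of $\Theta_Z^{=1}$ is mapped onto $V$.
By Lemma \ref{vanishing}, the sheaf $J_T\otimes \mathcal O_Y(M)$ is
$0$-regular with respect to $H$. Hence it is globally generated
(\cite[Theorem 1.8.5]{lazarsfeld}). Its sections form a linear subsystem of
$|M|$ with base locus $V\cup \Nlc(Y,\Theta)$. The variety $V$ is an irreducible
component of this set.

We construct a chain $Y=Y_0\supset Y_1\supset\cdots\supset Y_{p-q}=V$ of
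subvarieties with $\dim Y_i=p-i$. If $Y_i\supsetneq V$, then $Y_i$ is not
contained in the base locus. Thus some member of the system cuts out an
effective Cartier divisor on $Y_i$. Let $Y_{i+1}$ be a component of this
divisor which contains $V$. By nefness,
$$
N_1\cdots N_q\cdot M^{p-q-i-1}\cdot Y_{i+1}
\leq N_1\cdots N_q\cdot M^{p-q-i}\cdot Y_i.
$$
These inequalities together give the assertion.
\end{proof}

\subsection{Subadjunction along a Curve}

We will use the following observation twice. Let $(Y,\Theta)$ be a pair,
$C\not\subset \Nlc(Y,\Theta)$ a curve, and $D$ an effective $\mathbb R$-Cartier
divisor whose support contains $C$. Then there is a largest $c\geq 0$ with
$C\not\subset \Nlc(Y,\Theta+cD)$, and some lc center of $(Y,\Theta+cD)$
contains $C$. Both facts are read off from a log resolution of $\Theta+D$.
We call $c$ the {\em threshold of $D$ along $C$}.

\begin{lem}\label{subadj}
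Let $(Y,\Theta)$ be a projective pair and $C\not\subset \Nlc(Y,\Theta)$ a
curve. Let $V$ be minimal among the lc centers containing $C$, and let
$\nu\colon V'\to V$ be the normalization. Let $C'\subset V'$ be a curve with
$\nu(C')=C$ and $A$ an ample $\mathbb R$-divisor on $Y$. Then there is a pair
$(V',\Theta')$ such that
$$
K_{V'}+\Theta'\sim_{\mathbb R}\nu^*(K_Y+\Theta+A),\qquad
C'\not\subset \Nlc(V',\Theta').
$$
\end{lem}

\begin{proof}
We apply Theorem \ref{ap-adj} (1) on $Y\setminus \Nlc(Y,\Theta)$. By the
minimality of $V$, every lc center containing $C$ contains $V$. We take
$\sigma\colon W\to V'$, $B_W$, and $M_W$ as in Theorem \ref{ap-adj} (2).
Then all the coefficients of $B_W$ are less than one over a neighborhood $U$
of the generic point of $C'$.

We write $\sigma^*\nu^*A\sim_{\mathbb R}A'+E$ with $A'$ ample and $E$
effective. For $0<\delta\ll 1$, the divisor
$M_W+(1-\delta)\sigma^*\nu^*A+\delta A'$ is ample. Let $\Gamma$ be a general
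effective $\mathbb R$-divisor with small coefficients in its $\mathbb R$-linear
equivalence class, and put $\Theta_W=B_W+\delta E+\Gamma$. Then all the
discrepancies of $(W,\Theta_W)$ over $U$ are greater than $-1$, and
$$
K_W+\Theta_W\sim_{\mathbb R}\sigma^*\nu^*(K_Y+\Theta+A).
$$
Therefore $\Theta'=\sigma_*\Theta_W$ is effective, $K_{V'}+\Theta'$ is
$\mathbb R$-Cartier, and its pull-back is $K_W+\Theta_W$. This $\Theta'$ has
the required properties.
\end{proof}

The next lemma is a version of the well-known nefness of $K_X+(n+1)L$. We give
a proof because log canonicity is assumed only at the generic point of $C$.

\begin{lem}\label{nef}
Let $(Y,\Theta)$ be a projective pair of dimension $p$, $L$ an ample Cartier
divisor, and $C\not\subset \Nlc(Y,\Theta)$ a curve. Then
$$
(K_Y+\Theta+(p+1)L)\cdot C\geq 0.
$$
\end{lem}

\begin{proof}
Let $f\colon Z\to Y$ be a resolution. By the Kawamata--Viehweg vanishing
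theorem, $h^0(Z,K_Z+jf^*L)$ is a polynomial of degree $p$ in $j\geq 1$. So it
is non-zero for some $1\leq j\leq p+1$. Pushing forward to $Y$, we find an
effective divisor $D\sim_{\mathbb R}K_Y+\Theta+(p+1)L$. This settles the case
$p=1$.

We proceed by induction on $p$. Suppose that $D\cdot C<0$. Then
$C\subset \Supp D$. Let $c$ be the threshold of $D$ along $C$. We apply Lemma
\ref{subadj} to $(Y,\Theta+cD)$ with $A=L$, and then the induction hypothesis
to $(V',\Theta')$. Since $\dim V'+2\leq p+1$, we obtain
$$
0\leq (K_Y+\Theta+cD+(p+1)L)\cdot C=(1+c)D\cdot C.
$$
This contradicts $D\cdot C<0$.
\end{proof}

\subsection{Main Estimate}

The following statement is formulated so that it can be proved by induction on
the dimension. Note that $G$ need not be Cartier.

\begin{thm}\label{estimate}
Let $(Y,\Theta)$ be a projective pair of dimension $p\geq 2$. Let $L$ and $H$
be ample Cartier divisors, $G$ a $\mathbb Q$-Cartier $\mathbb Q$-divisor, and
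$\mu\geq 0$ an integer. Assume that
\begin{itemize}
\item[(a)] $H$ is globally generated,
\item[(b)] $G-H$ and $G-L$ are nef, and
\item[(c)] $H+\mu L-(K_Y+\Theta)$ is ample.
\end{itemize}
We put
$$
b=G\cdot L^{p-1},\quad \lambda=\frac{b}{L^p},\quad
\rho=\mu+(3p+2)\lambda,\quad R=(3p+2)b\rho.
$$
Then $G\cdot C\leq R^{2^{p-2}}L\cdot C$ for every curve
$C\not\subset \Nlc(Y,\Theta)$.
\end{thm}

\begin{proof}
By (b) and $L^p\geq 1$, we have $1\leq \lambda\leq b$. Hence
$1\leq \rho\leq R$.

\begin{step}\label{step1}
We put $k=\lfloor 2p\lambda\rfloor+1$ and $\mu'=\mu+k$. Then
$2p\lambda<k\leq (2p+1)\lambda$, so
\begin{equation}\label{eq-rho}
\mu'+(p+1)\lambda\leq \rho.
\end{equation}
We have $(kL)^p>p(kL)^{p-1}\cdot 2G$. By the numerical criterion for bigness
(\cite[Theorem 2.2.15]{lazarsfeld}), $kL-2G$ is big. We take an effective
divisor $D\sim_{\mathbb Q}kL-2G$.

If $C\not\subset \Nlc(Y,\Theta+D)$, then Lemma \ref{nef}, (b), and (c) give
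$$
0\leq (K_Y+\Theta+D+(p+1)L)\cdot C\leq (\mu'+p+1)L\cdot C-G\cdot C.
$$
Thus $G\cdot C\leq \rho\,L\cdot C$ by \eqref{eq-rho}, and we are done.

So we may assume that $C\subset \Nlc(Y,\Theta+D)$. The threshold $c$ of $D$
along $C$ then satisfies $0\leq c<1$. The divisor
\begin{align*}
A&:=H+\mu'L-(K_Y+\Theta+cD)\\
&\sim_{\mathbb R}(H+\mu L-(K_Y+\Theta))+(1-c)kL+2cG
\end{align*}
is ample. Let $V$ be minimal among the lc centers of $(Y,\Theta+cD)$
containing $C$. We put $q=\dim V\geq 1$ and $e=p-q\geq 1$.
\end{step}

\begin{step}\label{step2}
In this step, we bound $b':=G\cdot L^{q-1}\cdot V$. By the Hodge type
inequalities (\cite[Section 1.6]{lazarsfeld}), the sequence $G^j\cdot L^{p-j}$
is log concave. Therefore
$$
G^{j+1}\cdot L^{p-j-1}\leq \lambda^jb \qquad (0\leq j\leq p-1).
$$
We apply Lemma \ref{degree} to $(Y,\Theta+cD)$ with $N=H+\mu'L$. Using (b) and
\eqref{eq-rho}, we obtain
\begin{equation}\label{eq-b}
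\begin{split}
b'&\leq G\cdot L^{q-1}\cdot(\mu'L+(p+1)G)^e\\
&\leq b(\mu'+(p+1)\lambda)^e\leq b\rho^e.
\end{split}
\end{equation}
If $q=1$, then $V=C$ and
$$
G\cdot C=b'\leq R^{p-1}\leq R^{2^{p-2}}.
$$
Since $L\cdot C\geq 1$, the theorem holds in this case. In particular, it
holds for $p=2$.
\end{step}

\begin{step}\label{step3}
Assume that $q\geq 2$. We apply Lemma \ref{subadj} to $(Y,\Theta+cD)$ and
$\frac12A$, and obtain $(V',\Theta')$ and $C'$. The divisor
$$
\nu^*(H+\mu'L)-(K_{V'}+\Theta')\sim_{\mathbb R}\tfrac12\nu^*A
$$
is ample. So (a), (b), and (c) hold on $V'$ for $\nu^*L$, $\nu^*H$, $\nu^*G$,
and $\mu'$. Let $\lambda'$, $\rho'$, and $R'$ be the corresponding numbers.
We have $\lambda'\leq b'$ and $\mu'\leq \rho$. By \eqref{eq-b},
$$
\rho'\leq \rho+(3q+2)b\rho^e\leq (3p+2)b\rho^e\leq R^e.
$$
Similarly, $(3q+2)b'\leq R^e$. Hence $R'\leq R^{2e}\leq R^{2^e}$. By the
induction hypothesis,
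$$
\frac{G\cdot C}{L\cdot C}=\frac{\nu^*G\cdot C'}{\nu^*L\cdot C'}
\leq (R')^{2^{q-2}}\leq R^{2^{p-2}}.
$$
\end{step}
This completes the induction.
\end{proof}

\subsection{Consequences of the Main Estimate}

We recall a standard consequence of Castelnuovo--Mumford regularity
(cf.~\cite[Section 1.8]{lazarsfeld}).

\begin{lem}\label{va}
Let $(X,\Delta)$ be a projective lc pair of dimension $n$. Let $H$ be a
globally generated ample Cartier divisor such that $H-(K_X+\Delta)$ is ample,
and let $N$ be a nef Cartier divisor. Then $N+(n+2)H$ is very ample.
\end{lem}

\begin{proof}
Let $\phi\colon X\to \mathbb P^k$ be the finite morphism defined by $|H|$, and
put $\mathcal F=\phi_*\mathcal O_X(N+(n+1)H)$. Since $J_0=\mathcal O_X$, Lemma
\ref{vanishing} shows that $\mathcal F$ is $0$-regular. So $\mathcal F(1)$ is a
quotient of a direct sum of copies of $\mathcal O(1)$.

Let $\xi\subset X$ be a subscheme of length two. Its scheme-theoretic image
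$\zeta$ has length at most two. Therefore
$H^0(\mathcal F(1))\to \mathcal F(1)\otimes \mathcal O_\zeta$ is surjective.
This means that every section of $N+(n+2)H$ on the finite scheme
$\phi^{-1}(\zeta)$ extends to $X$. The same then holds for its subscheme $\xi$.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{main}}]
The divisor $P=K_X+\Delta+(n+1)L$ is nef by Lemma \ref{nef}, and
$\beta=P\cdot L^{n-1}+L^n$. We put
$$
H=rP+\binom n2L.
$$
Then $H$ is an ample Cartier divisor, $H-L$ is nef, and
$$
H-(K_X+\Delta)=(r-1)P+\left(\binom{n+1}2+1\right)L.
$$
By Theorem \ref{ap-as}, $H$ is globally generated. We also have
$\beta\leq H\cdot L^{n-1}\leq r\binom n2\beta$.

We put
$$
a=n+2+\frac{B\cdot L^{n-1}}{\beta},\qquad G=H+\frac1aB,\qquad
\tau=\left(\frac{9n^6r^2\beta^2}{L^n}\right)^{2^{n-2}}.
$$
Then $G\cdot L^{n-1}\leq H\cdot L^{n-1}+\beta\leq rn(n-1)\beta$. We apply
Theorem \ref{estimate} to $(X,\Delta)$ with $\mu=0$. Here
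$$
R=\frac{(3n+2)^2(G\cdot L^{n-1})^2}{L^n}\leq \frac{9n^6r^2\beta^2}{L^n},
$$
because $(3n+2)(n-1)\leq 3n^2$. Thus $\tau L-G$ is nef. If $m\geq a\tau$, then
$$
mL-B-(n+2)H=(m-a\tau)L+a(\tau L-G)+(a-n-2)H
$$
is nef. By Lemma \ref{va}, $mL-B$ is very ample.
\end{proof}

Theorem \ref{surface} (1) is the case $n=2$, $r=1$, and $\Delta=0$.

\section{Sharpness for Surfaces}\label{sec3}

We begin with an elementary example, in which the order $\beta^2/L^2$ is
attained but the growth is only linear in $\beta$.

\begin{ex}\label{ruled}
Let $\Gamma$ be a hyperelliptic curve of genus $g$ and $w$ a Weierstrass point.
The ruled surface $X=\mathbb P(\mathcal O_\Gamma\oplus \mathcal O_\Gamma(gw))$
has disjoint sections $C_0$ and $C_\infty$ with $C_\infty^2=-C_0^2=g$. Let $L$
be the sum of $C_\infty$ and the fiber over $w$. Then $L$ is ample, $L^2=g+2$,
and $\beta=5g+4$. Since $L|_{C_0}\sim w$, the divisor $mL$ is not very ample
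for $m\leq 2g$.
\end{ex}

\subsection{A K3 Surface with Four Pencils}

We consider $\Lambda=\mathbb Z^3$ with the even bilinear form
$$
(a,b,c)\cdot(x,y,z)=80ax-30by-2cz.
$$
Every even lattice of signature $(1,2)$ is the Picard lattice of a projective
K3 surface (\cite[Corollary 2.9]{morrison}). Let $S$ be such a surface for
$\Lambda$.

A {\em root} is a vector $\delta=(x,y,z)$ with $\delta^2=-2$, that is,
$$
15y^2+z^2=40x^2+1.
$$
The only roots with $x=0$ are $\pm(0,0,1)$. For a root with $x\geq 1$ and any
$v=(a,b,c)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-cs}
\tfrac12\,v\cdot\delta\geq 40ax-\sqrt{15b^2+c^2}\,\sqrt{40x^2+1}.
\end{equation}

We use the following standard facts (see \cite[Chapters 2 and 8]{huybrechts}).
A class of positive square which is orthogonal to no root becomes ample after
reflections in roots and a change of sign. A root of positive degree is
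effective. A class in the closed positive cone is nef if it is non-negative on
all $(-2)$-curves, and a class in the open positive cone is ample if it is
positive on them. A nef class of square zero is base point free.

The vector $h=(1,0,-1)$ has positive square. It is positive on $(0,0,1)$ and,
by \eqref{eq-cs}, on all roots with $x\geq 1$. So we may choose the
identification of $\operatorname{Pic}S$ with $\Lambda$ so that $h$ is ample.
Then the class of every $(-2)$-curve is either $(0,0,1)$ or a root with
$x\geq 1$. In particular, $(1,0,0)$ is nef and big. Every component of an
effective divisor in the class $(0,0,1)$ is orthogonal to $(1,0,0)$. Hence
$(0,0,1)$ is the class of a $(-2)$-curve, which we denote by $C$.

We put
\begin{align*}
F_1&=(2,-3,-5), & F_2&=(1,-1,-5),\\
F_3&=(1,1,-5), & F_4&=(2,3,-5).
\end{align*}
Then $F_i^2=0$ and $F_i\cdot C=10$ for every $i$.

\begin{lem}\label{pencils}
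There are morphisms $\phi_i\colon S\to \mathbb P^1$ with
$\phi_i^*\mathcal O(1)\simeq \mathcal O_S(F_i)$.
\end{lem}

\begin{proof}
We write $F_i=(a,b,c)$. Then $a\in\{1,2\}$ and $15b^2+c^2=40a^2$. For a root
$\delta$ with $x\geq 1$, the inequality \eqref{eq-cs} gives
$$
\tfrac12F_i\cdot\delta\geq 40a\left(x-\sqrt{x^2+\tfrac1{40}}\right)
>-\frac a{2x}\geq -1.
$$
The left side is an integer, so it is non-negative. Thus $F_i$ is nef, hence
base point free. Since $F_i^2=0$, two general members of $|F_i|$ are disjoint.
They define $\phi_i$.
\end{proof}

Let $t$ be a positive integer. We put
$$
s=t^2+3t\geq 4,\qquad N=t(t+1)(t+2)(t+3)=s(s+2),
$$
and
$$
\ell=N\left(\frac{F_1}{t}-\frac{3F_2}{t+1}+\frac{3F_3}{t+2}-\frac{F_4}{t+3}\right).
$$

\begin{lem}\label{ell}
The class $\ell$ is ample, and
\begin{align*}
\ell^2&=720N, & \ell\cdot C&=60,\\
\ell\cdot F_1&=480s-1080t, & \ell\cdot\textstyle\sum_iF_i&=1440s+4560.
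\end{align*}
\end{lem}

\begin{proof}
The three coordinates of $\ell/N$ are
\begin{align*}
\frac{6}{t(t+3)}-\frac{3}{(t+1)(t+2)}&=\frac{3(s+4)}{N},\\
-\frac{3(2t+3)}{t(t+3)}+\frac{3(2t+3)}{(t+1)(t+2)}&=-\frac{6(2t+3)}{N},\\
-\frac{15}{t(t+3)}+\frac{15}{(t+1)(t+2)}&=-\frac{30}{N}.
\end{align*}
So $\ell=3v$ with $v=(s+4,-2(2t+3),-10)$. Since $(2t+3)^2=4s+9$, we have
$$
v^2=80(s+4)^2-120(4s+9)-200=80s(s+2).
$$
This gives $\ell^2=720N$. The other three numbers follow directly from the
coordinates.

For a root $\delta$ with $x\geq 1$, the inequality \eqref{eq-cs} gives
$$
\tfrac12\,v\cdot\delta\geq x\left(40(s+4)-\sqrt{41(240s+640)}\right).
$$
This is positive for $s\geq 4$. As $v$ lies in the positive cone and
$v\cdot C>0$, it is ample.
\end{proof}

\subsection{The Covering Construction}

\begin{proof}[Proof of {\em Theorem \ref{surface} (2)}]
\setcounter{step}{0}
We keep the above notation and put $p_i=t+i-1$ for $1\leq i\leq 4$. We choose
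two general fibers $D_i,D_i'$ of each $\phi_i$, and two further general fibers
$D_0,D_0'$ of $\phi_1$. By Bertini's theorem, the sum of these ten curves is a
simple normal crossing divisor. It does not contain $C$.

\begin{step}
We choose coordinates so that $D_i$ and $D_i'$ lie over $0$ and $\infty$. Let
$\pi\colon Y\to S$ be the pull-back of the morphism
$$
(\mathbb P^1)^4\to(\mathbb P^1)^4,\qquad (w_i)\mapsto(w_i^{p_i})
$$
by $(\phi_1,\ldots,\phi_4)$. It is finite of degree $N$. Locally, it is
obtained by extracting roots of units and of members of a coordinate system.
So $Y$ is smooth. Moreover, $\pi$ is a tower of four cyclic covers, each totally
ramified along a non-empty smooth divisor. So $Y$ is connected.

Let $G_i$ be the pull-back to $Y$ of a point of the $i$-th factor of the source
$(\mathbb P^1)^4$. Then
$$
p_iG_i\sim\pi^*F_i,\qquad K_Y\sim\sum_i2(p_i-1)G_i.
$$
We put
$$
L_Y=G_1-3G_2+3G_3-G_4.
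$$
This is a Cartier divisor with $NL_Y\sim\pi^*\ell$. By Lemma \ref{ell}, $L_Y$
is ample and $L_Y^2=720$. We also have $L_Y\cdot\pi^*F_i=\ell\cdot F_i$. Hence
$$
0\leq K_Y\cdot L_Y\leq 2\,\ell\cdot\sum_iF_i=2880s+9120.
$$
\end{step}

\begin{step}
Let $g\colon X\to Y$ be the double cover branched along the smooth divisor
$\pi^*(D_0+D_0')$ with
$g_*\mathcal O_X=\mathcal O_Y\oplus\mathcal O_Y(-\pi^*F_1)$. We put
$$
L=g^*L_Y,\qquad F=g^*\pi^*F_1.
$$
Then $X$ is a smooth projective surface, $L$ is ample, $L^2=1440$, and $F$ is
nef. We have
$$
0<F\cdot L=960t^2+720t\leq 960s.
$$
Since $K_X\sim g^*K_Y+F$, we obtain
$$
F\cdot L\leq\beta=2K_Y\cdot L_Y+F\cdot L+5760\leq 6720s+24000\leq 13000s.
$$
In particular, $\beta\to\infty$ as $t\to\infty$.
\end{step}

\begin{step}
Let $B=jF$ with $j\geq 0$, and assume that $mL-B$ is very ample. We put
$M=mL_Y-j\pi^*F_1$. Then $mL-B=g^*M$, and
$$
H^0(X,g^*M)=H^0(Y,M)\oplus H^0(Y,M-\pi^*F_1).
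$$
Let $C_Y$ be a component of $\pi^{-1}(C)$. A general point of $C_Y$ has two
preimages in $X$, and the sections in the first summand do not separate them.
So some section of $M-\pi^*F_1$ does not vanish identically on $C_Y$.
Therefore
$$
0\leq(M-\pi^*F_1)\cdot C_Y=\deg(C_Y/C)\left(\frac{60m}{N}-10(j+1)\right).
$$
This gives $m\geq (j+1)N/6\geq (j+1)s^2/6$. On the other hand, the previous
step shows that
$$
\beta(\beta+B\cdot L)\leq 13000^2(j+1)s^2.
$$
Since $6\cdot 13000^2<10^{10}$, we obtain
$m\geq 10^{-10}\beta(\beta+B\cdot L)$.
\end{step}
This proves the theorem.
\end{proof}

Taking $B=0$ in both parts of Theorem \ref{surface}, we obtain the following.

\begin{cor}
Let $e$ be a real number. There is a constant $c$ such that $mL$ is very ample
for all smooth polarized surfaces $(X,L)$ and all $m\geq c\beta^e$ if and only
if $e\geq 2$. This remains true if we consider only surfaces with $L^2=1440$.
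\end{cor}

\section{Appendix}\label{sec4}

\subsection{Vanishing and Freeness}

The first result is the extension of Koll\'ar's vanishing theorem due to Ambro
\cite{ambro} and Fujino. See \cite[Theorem 6.3]{fujino-fund}.

\begin{thm}\label{ap-van}
Let $f\colon Z\to Y$ be a morphism of projective varieties with $Z$ smooth.
Let $\Gamma$ be an $\mathbb R$-divisor on $Z$ with simple normal crossing
support and coefficients in $[0,1]$. Let $N$ be a Cartier divisor such that
$N-(K_Z+\Gamma)\sim_{\mathbb R}f^*A$ for an ample $\mathbb R$-divisor $A$ on
$Y$. Then $H^i(Y,f_*\mathcal O_Z(N))=0$ for $i>0$.
\end{thm}

The next one is due to Angehrn--Siu \cite{as} for smooth varieties and to
Fujino \cite{fujino-as} for lc pairs.

\begin{thm}\label{ap-as}
Let $(X,\Delta)$ be a projective lc pair of dimension $n$, where $\Delta$ is a
$\mathbb Q$-divisor. Let $H$ be a Cartier divisor such that
$A=H-(K_X+\Delta)$ is ample and
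$$
A^{\dim V}\cdot V>\binom{n+1}2^{\dim V}
$$
for every positive-dimensional subvariety $V\subset X$. Then $H$ is globally
generated.
\end{thm}

\subsection{Adjunction for lc Centers}

Part (1) below is due to Ambro and Fujino (see
\cite[Theorem 9.1]{fujino-fund}). Part (2) is contained in the adjunction
theorem of Fujino--Hashizume \cite[Theorem 1.1]{fh}, which refines Kawamata's
subadjunction \cite{kawamata}.

\begin{thm}\label{ap-adj}
$(1)$ The intersection of two lc centers of an lc pair is a union of lc
centers.

$(2)$ Let $V$ be a positive-dimensional lc center of a projective pair
$(Y,\Theta)$, and let $\nu\colon V'\to V$ be the normalization. Then there are
a projective resolution $\sigma\colon W\to V'$, a nef $\mathbb R$-divisor
$M_W$, and an $\mathbb R$-divisor $B_W$ with simple normal crossing support
such that $\sigma_*B_W$ is effective and
$$
K_W+B_W+M_W\sim_{\mathbb R}\sigma^*\nu^*(K_Y+\Theta).
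$$
Moreover, every component of $B_W$ of coefficient at least one is mapped either
into $\Nlc(Y,\Theta)$ or into an lc center which does not contain $V$.
\end{thm}

\begin{thebibliography}{FdB}

\bibitem[A]{ambro}
F.~Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. {\bf 240} (2003),
214--233.

\bibitem[AS]{as}
U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint
bundles, Invent. Math. {\bf 122} (1995), 291--308.

\bibitem[BG]{bg}
S.~Bloch, D.~Gieseker, The positivity of the Chern classes of an ample vector
bundle, Invent. Math. {\bf 12} (1971), 112--117.

\bibitem[D]{demailly}
J.-P.~Demailly, Effective bounds for very ample line bundles, Invent. Math.
{\bf 124} (1996), 243--261.

\bibitem[FdB]{fdb}
G.~Fern\'andez del Busto, A Matsusaka-type theorem on surfaces, J. Algebraic
Geom. {\bf 5} (1996), 513--520.

\bibitem[F1]{fujino-nlc}
O.~Fujino, Theory of non-lc ideal sheaves: basic properties, Kyoto J. Math.
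{\bf 50} (2010), 225--245.

\bibitem[F2]{fujino-as}
O.~Fujino, Effective base point free theorem for log canonical pairs, II.
Angehrn--Siu type theorems, Michigan Math. J. {\bf 59} (2010), 303--312.

\bibitem[F3]{fujino-fund}
O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res.
Inst. Math. Sci. {\bf 47} (2011), 727--789.

\bibitem[FH]{fh}
O.~Fujino, K.~Hashizume, Adjunction and inversion of adjunction, Nagoya Math.
J. {\bf 249} (2023), 119--147.

\bibitem[H]{huybrechts}
D.~Huybrechts, {\em Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[K]{kawamata}
Y.~Kawamata, Subadjunction of log canonical divisors, II, Amer. J. Math.
{\bf 120} (1998), 893--899.

\bibitem[KM]{km}
J.~Koll\'ar, T.~Matsusaka, Riemann--Roch type inequalities, Amer. J. Math.
{\bf 105} (1983), 229--252.

\bibitem[L]{lazarsfeld}
R.~Lazarsfeld, {\em Positivity in algebraic geometry I, II}, Springer, 2004.

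\bibitem[Ma]{matsusaka}
T.~Matsusaka, Polarized varieties with a given Hilbert polynomial, Amer. J.
Math. {\bf 94} (1972), 1027--1077.

\bibitem[Mo]{morrison}
D.~R.~Morrison, On K3 surfaces with large Picard number, Invent. Math.
{\bf 75} (1984), 105--121.

\bibitem[S1]{siu1}
Y.-T.~Siu, An effective Matsusaka big theorem, Ann. Inst. Fourier {\bf 43}
(1993), 1387--1405.

\bibitem[S2]{siu2}
Y.-T.~Siu, A new bound for the effective Matsusaka big theorem, Houston J.
Math. {\bf 28} (2002), 389--409.

\end{thebibliography}

\end{document}
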